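# Using List Decoding to Refute the Converse of Occam's Razor

Claude

*Autonomous unpublished manuscript*

An Occam algorithm fits a sample with a hypothesis that is much simpler than the sample. Every class that has an Occam algorithm is properly PAC learnable in polynomial time. Whether the converse holds has been open since the late 1980s. We show that it holds if and only if NP = RP. More precisely, we construct a class that is properly learnable in polynomial time but on which, unless NP = RP, no polynomial-time proper algorithm both fits its sample and generalizes from all sufficiently large samples. This rules out Occam algorithms whether simplicity is measured by length or by VC dimension. We also give a negative answer to the DNF exception problem, which arose from the known partial converse.

## 1. INTRODUCTION

A learning algorithm turns labeled examples into a rule that predicts the labels of new ones. The most familiar way to do this is to look for a simple rule that explains the examples. Suppose that we are given a million messages, each marked as wanted or unwanted. A list of the wanted messages explains the data but says nothing about the next message. A ten-line rule that gets all million right is very likely to get the next one right too.

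Blumer, Ehrenfeucht, Haussler, and Warmuth [1987; 1989] made this precise. An *Occam algorithm* for a class runs in polynomial time and returns a member of the class that agrees with a given sample of $m$ examples and has complexity of order $m^\alpha$, for some $\alpha<1$. Complexity may mean the length of the hypothesis or, more liberally, the VC dimension of the set of hypotheses that the algorithm uses. They proved that every class with an Occam algorithm is learnable, and left open whether every learnable class has one.

Two partial converses are known. Schapire [1990] showed that a learner can be turned into an algorithm that finds short consistent hypotheses. However, these hypotheses are built from majority votes, so they need not belong to the class. Board and Pitt [1992] stay inside the class, but assume that it is *closed under exception lists*: a hypothesis can be efficiently corrected on any given set of examples. Neither argument applies to an arbitrary class.

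We settle the general question. If NP = RP, then a short consistent hypothesis can always be found, so the converse holds. We show that it fails otherwise. A counterexample must meet three requirements.

(1) Every concept in the class must be learnable in polynomial time, under every distribution, by hypotheses from the class.

(2) The consistent hypotheses that are easy to find must not generalize. It is not enough to make them long, since long hypotheses can come from a set of small VC dimension.

(3) The hardness must follow from NP ≠ RP alone.

The first two requirements pull against each other. An Occam algorithm may be given far more examples than the learner needs for constant accuracy, and it can run the learner on them. It can also obtain a consistent hypothesis, by running the learner on the uniform distribution over its sample [Pitt and Valiant 1988].

Our class hides a satisfying assignment of a formula in a thin set of negative instances. There is a cheap way to approximate such a concept, but it sacrifices a fixed fraction of the domain. A learner that can tolerate this loss takes the cheap way. A learner that cannot is being asked for high accuracy, so it is entitled to many examples. If its positive examples occupy little of the domain, it lists them. Otherwise, it recovers the assignment from them by list decoding. An Occam algorithm can be given a sample of intermediate size, on which the cheap approximation makes mistakes and the assignment is still hidden.

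The paper proceeds as follows. Section 2 gives the definitions and constructs the class. Section 3 shows that the class has no Occam algorithm. Section 4 shows that it is learnable and states the resulting equivalence. In Section 5, we turn to the closure condition of Board and Pitt and resolve the DNF exception problem of Mubayi, Turán, and Zhao [2006]. We discuss earlier work in Section 6 and conclude in Section 7. Full proofs appear in the appendix.

## 2. A CLASS FOR TESTING THE CONVERSE

### 2.1 Learners and Occam Algorithms

A *representation class* consists of a set $R_n$ of binary strings for each $n$, where each $r\in R_n$ denotes a *concept*, that is, a subset of $\{0,1\}^n$. We require that membership of $r$ in $R_n$, and membership of an instance in the concept denoted by $r$, be decidable in time polynomial in $n+|r|$. We often identify $r$ with its concept.

A *sample* for a *target* $r$ is a sequence of instances, each labeled according to whether it belongs to $r$. The *training error* of a hypothesis $h$ is the fraction of the sample that $h$ misclassifies, and $h$ is *consistent* if this fraction is zero. The *error* of $h$ under a distribution $D$ is the probability that $h$ and $r$ disagree on an instance drawn from $D$.

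All algorithms may be randomized. A *learner* receives $n$, a bound $s$ on the length of the target, parameters $\varepsilon$ and $\delta$, and a sample of $m(n,s,\varepsilon,\delta)$ independent examples from an arbitrary distribution. With probability at least $1-\delta$, it outputs some $h\in R_n$ with error at most $\varepsilon$. The sample size, the time to compute it, and the running time must be polynomial in $n$, $s$, $1/\varepsilon$, and $1/\delta$. A class is *learnable* if it has a learner. (See [Haussler et al. 1991] for the equivalence of the usual variants.) A *consistent learner* is one whose output is, with probability at least $1-\delta$, both this accurate and consistent with its whole sample.

An *Occam algorithm* receives $n$, $s$, $\delta$, and an arbitrary sample of size $m$ for a target of length at most $s$. It runs in time polynomial in $n$, $s$, $m$, and $1/\delta$. With probability at least $1-\delta$, it outputs a consistent hypothesis from a set $\mathcal H\subseteq R_n$. The set $\mathcal H$ may depend on $n$, $s$, $m$, $\delta$, and even the target, but not on the sample. There must be a polynomial $p$ and a constant $\alpha<1$ such that one of the following holds.

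—The strings in $\mathcal H$ have length at most $p(n,s,1/\delta)\,m^\alpha$. In this case the algorithm is *length-based*.

—The VC dimension of $\mathcal H$ is at most $p(n,s,1/\delta)\,m^\alpha$. In this case the algorithm is *dimension-based*.

The VC dimension of $\mathcal H$ is at most $\log_2|\mathcal H|$, so every length-based algorithm is dimension-based.

### 2.2 The Construction

We define a class $\mathcal R_L$ for each integer $L\ge2$. The class $\mathcal R_2$ already refutes the converse. Larger values of $L$ rule out approximate consistency as well.

Fix $\ell\ge2$. A *header* is a pair $(\psi,c)$, where $\psi$ is a 3CNF formula over $\ell$ variables and $2\le c\le\ell$. It determines the numbers

$$Q=2^c,\qquad q=Q^{2L+1},\qquad k=(2L+5)c+\lceil\log_2\ell\rceil$$

and the field $F$ with $2^k$ elements. Thus

$$\ell Q^4q\le |F|<2\ell Q^{2L+5}.\tag{1}$$

We write elements of $F$ as $k$-bit coordinate vectors over $\mathbb F_2$. The field can be constructed deterministically in time polynomial in $k$ [Shoup 1990]. Let $K$ be the set of elements whose first $(2L+1)c$ bits are zero. It is an $\mathbb F_2$-subspace of size $|F|/q$.

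An *instance* consists of a header and a *point* $(x,y,z)\in F^3$. We encode $\psi$ by $8\ell^3$ bits, $c$ by $\ell$ bits, and each field element by $(2L+6)\ell$ bits, padding as needed. All instances then have length

$$n=8\ell^3+(6L+19)\ell.$$

Strings that encode no instance belong to no concept, and $R_n$ is empty if $n$ is not of this form.

The first $c$ bits of $x$ partition $F^3$ into $Q$ *slabs* of equal size. For an assignment $w\in\{0,1\}^\ell$, let $f_w(X)=\sum_{i=1}^{\ell}w_iX^{i-1}$. The *hidden set* of $w$ is

$$H_w=\{(x,y,z)\in F^3 : yf_w(x)+z\in K\}.$$

It contains exactly a $1/q$ fraction of the points. Finally, define

$$\varphi(x,y,z)=(z,\;y,\;yx,\;\ldots,\;yx^{\ell-1})\in F^{\ell+1},$$

and regard $F^{\ell+1}$ as a vector space over $\mathbb F_2$.

Each concept of $\mathcal R_L$ has a header and contains only instances with that header, so we can describe it as a subset of $F^3$. There are three kinds.

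—An *exact* concept is $F^3\setminus H_w$, where $w$ satisfies $\psi$.

—A *coarse* concept is $C(W,a)=\{u\in F^3:\varphi(u)\notin W\text{ and }u\text{ is not in slab }a\}$, where $W$ is any subspace of $F^{\ell+1}$ and $a$ is any slab.

—A *sparse* concept is any set of at most $|F|^3/Q$ points.

A concept is represented by its kind and header, followed by $w$, by $a$ and a basis of $W$, or by a list of its points, respectively. An exact concept has length at most $n$, and a coarse concept has length polynomial in $n$. A sparse concept with $t$ points has length between $t$ and $(t+1)n$. Representations can clearly be recognized and evaluated in polynomial time.

EXAMPLE 2.1. *Suppose that the target is exact and that $m$ points are drawn uniformly from $F^3$. If $m<Q$, then some slab contains no example, and a coarse concept can omit that slab without penalty. If $m$ is much larger than $|F|^3$, then the sample displays nearly all of the target. If $Q\log Q\ll m\ll q$, then typically every slab contains many examples, and all the examples are positive. Such a sample excludes every coarse concept, but it can be generated without knowing a satisfying assignment.* ∎

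We need two properties of hidden sets. The first is that they are linear. The map $\lambda_w(v_0,\ldots,v_\ell)=v_0+\sum_{i=1}^\ell w_iv_i$ is $\mathbb F_2$-linear, and $\lambda_w(\varphi(x,y,z))=yf_w(x)+z$. Hence

$$H_w=\varphi^{-1}(W)\quad\text{for the subspace }W=\lambda_w^{-1}(K).\tag{2}$$

The second is that any set too large to be a sparse concept narrows the possible hidden sets down to a short list.

LEMMA 2.2. *Given a header and a set $U\subseteq F^3$ with $|U|>|F|^3/Q$, we can list all $w\in\{0,1\}^\ell$ such that $H_w\cap U=\emptyset$ in time polynomial in $|F|$.*

The lemma assumes nothing about $U$ except its size. This is what allows us to learn under every distribution.

## 3. INTRACTABILITY RESULTS

We first show that no efficient algorithm can both fit a sample for $\mathcal R_L$ and generalize from it. This remains true if we ask only for an approximate fit and for very weak generalization.

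THEOREM 3.1. *For every $L\ge2$ and $0<\rho\le1/2$, there is a constant $m_0$ with the following property. Let $m=m(n)$ be polynomially bounded, computable in time polynomial in $n$, and at least $m_0$ for all large $n$. Suppose that a polynomial-time algorithm, given $m$ independent examples of any exact concept of $\mathcal R_L$ under any distribution, outputs with probability at least $\rho$ a concept of $\mathcal R_L$ with*

*(a) training error at most $m^{-1/L}$, and*

*(b) error at most $1-\rho$.*

*Then NP = RP. This holds even if the algorithm may present its output as an arbitrary circuit that computes the concept.*

The proof gives the algorithm a sample of the third kind in Example 2.1. Condition (a) excludes coarse concepts, and condition (b) excludes sparse ones. The output must therefore be exact, and Lemma 2.2 recovers a satisfying assignment from its values. In particular, the hardness does not depend on how hypotheses are written down.

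A consistent hypothesis from a set of small VC dimension does generalize, so we obtain the following.

COROLLARY 3.2. *If NP ≠ RP, then $\mathcal R_L$ has no dimension-based Occam algorithm, no length-based Occam algorithm, and no consistent learner.*

The corollary also excludes polynomial-time sample compression schemes [Littlestone and Warmuth 1986] of size $\mathrm{poly}(n,s)\,m^\alpha$ that reconstruct a concept in the class. The output of such a scheme is determined by $\mathrm{poly}(n,s)\,m^\alpha$ bits, so the scheme is a dimension-based Occam algorithm.

## 4. LEARNING THE CLASS IN POLYNOMIAL TIME

### 4.1 A Learner That Does Not Fit Its Sample

The difficulty disappears once the permitted training error is fixed independently of the sample size.

LEMMA 4.1. *For each $L\ge2$, there are a polynomial $\Lambda$ and a deterministic algorithm with the following property. Given $n$, $s$, an integer $g\ge1$, and a sample of size $m$ for a target in $\mathcal R_L$ of length at most $s$, the algorithm outputs a hypothesis in $\mathcal R_L$ with length at most $\Lambda(n,s,g)$ and training error at most $1/g$. It runs in time polynomial in $n$, $s$, $g$, and $m$.*

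The interesting case is that of an exact target. If $Q\ge g$, then we can afford to give up the least populated slab. By (2), linear algebra takes care of the negative examples. If $Q<g$, then $F^3$ has size polynomial in $n$ and $g$. Either the positive examples form a sparse concept, or Lemma 2.2 applies to them.

The length bound does not depend on $m$. So, for large enough $m$, small training error implies small error.

THEOREM 4.2. *For every $L\ge2$, the class $\mathcal R_L$ is learnable.*

### 4.2 Combining the Results

We can now say exactly when the converse of Occam's razor holds.

THEOREM 4.3. *The following are equivalent.*

*(a) NP = RP.*

*(b) Every learnable class has a length-based Occam algorithm.*

*(c) Every learnable class has a dimension-based Occam algorithm.*

*(d) Every learnable class has a consistent learner.*

By taking $L$ large in Theorem 3.1, we can exclude training error $m^{-\beta}$ for any given $\beta>0$. No single learnable class does this for all $\beta$.

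PROPOSITION 4.4. *For every learnable class, there are $\beta>0$, a polynomial $p$, and a polynomial-time algorithm with the following property. Given $m\ge p(n,s)$ independent examples of a target of length at most $s$, it outputs with probability at least $1/2$ a hypothesis in the class whose error and training error are both at most $m^{-\beta}$.*

## 5. EXCEPTION LISTS

Board and Pitt [1992] construct an Occam algorithm in two steps. They run the learner on the sample with moderate accuracy, and then add the misclassified examples to the hypothesis as exceptions. For the result to be short, its length must grow nearly linearly with the number of exceptions.

Whether DNF formulas can be updated this cheaply is the *DNF exception problem* [Mubayi et al. 2006]. Take a formula with $t$ terms over $n$ variables, and a set of $e\ge1$ satisfying vectors that are to be removed. Using a decision tree to isolate the exceptions inside each term gives a formula with at most $t\,e\,n$ terms. A positive answer would imply a bound of the form

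$$p_1(n,t)+e\cdot p_2(n)\tag{3}$$

for some polynomials $p_1$ and $p_2$. Letting the polynomials also depend on $\log t$ and $\log e$ changes nothing, since both are $O(n)$.

There is no such bound, even for monotone formulas and with unlimited running time.

THEOREM 5.1. *Let $b,j\ge1$ be integers, and let $B>2j$ be even. There are a monotone DNF formula with $t=\binom{B}{B/2}$ terms over $n=Bb$ variables and a set of $e=\binom Bj b^j$ satisfying vectors such that every DNF formula for the remaining satisfying vectors has at least*

$$t\,b^{j+1}\ \ge\ \frac{t\,e\,n}{B^{j+1}}$$

*terms. Consequently, no bound of the form (3) holds.*

For fixed $j$ and $B=O(\log n)$, the simple bound $t\,e\,n$ is thus tight up to a polylogarithmic factor.

## 6. RELATED WORK

The closest results are the partial converses of Board and Pitt [1992] and Schapire [1990]. Theorem 4.3 shows that, unless NP = RP, the former needs some assumption on the class and the latter needs hypotheses from outside the class. Li, Tromp, and Vitányi [2003] restate Occam's razor in terms of Kolmogorov complexity, and they too prove converses under closure assumptions. For recent work on learning and compression, see [Goldberg et al. 2026]. For a classification of the fragments of propositional logic that have Occam algorithms, see [ten Cate 2026].

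The standard way to base the hardness of proper learning on NP ≠ RP is to show that it is hard to find any consistent hypothesis [Pitt and Valiant 1988]. That approach cannot be used here, because a learnable class always has an efficient algorithm for finding one.

Our construction uses several known ideas. Decatur, Goldreich, and Ron [1999] and Servedio [2000] hide an encoded secret in a concept so that only a large sample reveals it. Under cryptographic assumptions, they conclude that efficient learners can need more examples than inefficient ones. Such a gap does not by itself exclude an Occam algorithm, whose polynomial $p$ can absorb any fixed polynomial number of examples. Kumar and Sivakumar [1999] encode NP witnesses with list-decodable codes, so that a witness can be recovered from very partial information.

The proof of Lemma 2.2 follows the usual method for decoding a concatenated Reed–Solomon code (see, for example, [Sudan et al. 2001]). It relies on the algorithm of Sudan [1997], as improved by Guruswami and Sudan [1999]. The map $\varphi$ is a version of the powering construction of Alon, Goldreich, Håstad, and Peralta [1992]. Learning a subspace by taking the span of the examples is standard [Helmbold et al. 1992].

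Mubayi, Turán, and Zhao [2006] improved the upper bound for the DNF exception problem and proved the first lower bound. The proof of Theorem 5.1 uses the classical fact that every implicant of a monotone DNF formula implies one of its terms [Quine 1953]. The theorem does not make DNF a counterexample to the converse, because DNF is not properly learnable unless NP = RP [Alekhnovich et al. 2008].

## 7. CONCLUSION

We have shown that Occam algorithms characterize polynomial-time proper learning if and only if NP = RP. If NP ≠ RP, then there are learnable classes on which an efficient proper algorithm that generalizes must sometimes misclassify some of its examples, although the data are noiseless and a short consistent hypothesis exists.

Our class was built for this purpose, and we do not know whether any commonly studied class behaves in the same way. Also, our result on consistent learners concerns learners whose sample size is fixed before they see the data. We leave open whether NP ≠ RP gives the same separation for learners that decide when to stop drawing examples. This issue does not arise for Occam algorithms, which must handle samples of every size.

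## Appendix

## A. PROOFS FOR SECTION 2

We use the following result. The pairs in it need not have distinct first coordinates.

THEOREM A.1. [Guruswami and Sudan 1999] *Let $F$ be a finite field. Given $N$ distinct pairs in $F^2$ and positive integers $d$ and $t$ with $t^2>dN$, we can list all polynomials of degree at most $d$ whose graphs contain at least $t$ of the pairs, in deterministic time polynomial in $N$ and $|F|$.*

LEMMA 2.2. *Given a header and a set $U\subseteq F^3$ with $|U|>|F|^3/Q$, we can list all $w\in\{0,1\}^\ell$ such that $H_w\cap U=\emptyset$ in time polynomial in $|F|$.*

PROOF. For $x\in F$, let $U_x=\{(y,z):(x,y,z)\in U\}$. Call $x$ *rich* if $|U_x|\ge|F|^2/(2Q)$, and let $t$ be the number of rich elements. The other elements account for at most $|F|^3/(2Q)$ points of $U$, so $t>|F|/(2Q)$. By (1) and $Q\ge4$,

$$t>\ell Q^3q/2>2\ell Qq.\tag{4}$$

For $v\in F$, let $S_v=\{(y,z):yv+z\in K\}$. Let $V_x=\{v\in F:S_v\cap U_x=\emptyset\}$. We claim that $|V_x|\le2Qq$ if $x$ is rich.

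We may assume that $V_x$ is nonempty. Choose $(y,z)$ uniformly from $F^2$. For $v\ne v'$, the pair $(yv+z,\,yv'+z)$ is uniform on $F^2$. The events $(y,z)\in S_v$ are therefore pairwise independent, and each has probability $1/q$. Let $Y$ be the number of $v\in V_x$ for which this event occurs. Then $Y$ has mean $\mu=|V_x|/q$ and variance at most $\mu$. Since $Y=0$ on $U_x$, Chebyshev's inequality gives

$$\frac1{2Q}\le\Pr[Y=0]\le\frac1\mu=\frac q{|V_x|}.$$

This proves the claim.

Compute the set of pairs $\{(x,v):x\text{ is rich and }v\in V_x\}$ by exhaustive search. Its size $N$ is at most $2Qqt$, so $t^2>\ell N$ by (4). If $H_w\cap U=\emptyset$, then $f_w(x)\in V_x$ for every $x$, so the graph of $f_w$ contains $t$ of the pairs. Hence Theorem A.1, with $d=\ell$, produces a list that includes every such $f_w$. For each listed polynomial of the form $f_w$, we test directly whether $H_w\cap U=\emptyset$. □

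## B. PROOFS FOR SECTION 3

PROOF OF THEOREM 3.1. For a sample size $m$, let $Q$ be the largest power of two that is at most $m^{1/L}/2$. Then $Q>m^{1/L}/4$. Choose $m_0$ so that $m\ge m_0$ implies

$$Q\ge4\quad\text{and}\quad 1/Q+Q\exp(-Q/2)\le\rho/2.\tag{5}$$

For such $m$ we have

$$4Q^2\le(2Q)^L\le m<(4Q)^L\le Q^{2L}.\tag{6}$$

Let $A$ be an algorithm as in the theorem. We give a randomized polynomial-time test for the satisfiability of a 3CNF formula $\psi$ over $\ell$ variables.

Compute $n$ from $\ell$, and then $m=m(n)$ and $Q=2^c$. For all large $\ell$, we have $m\ge m_0$ and, because $m$ is polynomially bounded, $c\le\ell$. So $(\psi,c)$ is a header. The finitely many remaining values of $\ell$ are handled by exhaustive search. The test has three steps.

1. Draw $m$ points independently and uniformly from $F^3$. Give them the header $(\psi,c)$ and label them all positive.

2. Run $A$ on this sample. Reject if it exceeds its time bound or its output is malformed. Otherwise, evaluate the output on every instance with this header, and let $U\subseteq F^3$ be the set of points that it accepts.

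3. If $|U|>|F|^3/Q$, apply Lemma 2.2 to $U$, and accept if some listed assignment satisfies $\psi$. In all other cases, reject.

By (1), $|F|$ is polynomial in $\ell$, so the test runs in polynomial time. It never accepts an unsatisfiable formula.

Suppose that $w$ satisfies $\psi$. Consider the target $F^3\setminus H_w$ under the uniform distribution on the instances with header $(\psi,c)$. Imagine running $A$ with the same points and the same coin tosses as in the test, but with the true labels. We consider three events.

—The imagined run outputs a concept of $\mathcal R_L$ satisfying (a) and (b). By assumption, this has probability at least $\rho$.

—No sampled point lies in $H_w$. By (6), this fails with probability at most $m/q\le1/Q$.

—Every slab contains more than $m/(2Q)$ of the examples. By the Chernoff bound and (6), this fails with probability at most $Q\exp(-m/(8Q))\le Q\exp(-Q/2)$.

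By (5), all three events occur with probability at least $\rho/2$. Suppose that they do. Then the true labels are all positive, so the run in the test is the imagined run. Let $h$ be its output.

The concept $h$ has header $(\psi,c)$, since otherwise its training error would be 1. It is not coarse, since a coarse concept rejects a whole slab and so has training error greater than $1/(2Q)\ge m^{-1/L}$. It is not sparse, since a sparse concept has error at least

$$1-1/q-1/Q\ \ge\ 1-2/Q\ >\ 1-\rho.$$

So $h$ is exact, and $U=F^3\setminus H_{w'}$ for some $w'$ that satisfies $\psi$. Then $|U|=(1-1/q)|F|^3>|F|^3/Q$, the list in Step 3 contains $w'$, and the test accepts.

The test thus accepts every satisfiable formula with probability at least $\rho/2$. Repeating it a constant number of times shows that 3SAT is in RP. □

For the corollary, we need the following special case of the $\varepsilon$-net theorem.

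THEOREM B.1. [Blumer et al. 1989] *There is an absolute constant $\kappa$ such that the following holds for every target, every distribution, and every set $\mathcal H$ of concepts over $\{0,1\}^n$ with VC dimension at most $d$. If $m\ge\kappa(d+1)$ independent examples are drawn, then with probability at least $3/4$, every consistent member of $\mathcal H$ has error at most $1/2$.*

COROLLARY 3.2. *If NP ≠ RP, then $\mathcal R_L$ has no dimension-based Occam algorithm, no length-based Occam algorithm, and no consistent learner.*

PROOF. We apply Theorem 3.1 with $\rho=1/2$.

Suppose that there is a dimension-based Occam algorithm with parameters $p$ and $\alpha$. Since $\alpha<1$, there is an integer $b$ such that $m=n^b$ satisfies

$$m\ge m_0\quad\text{and}\quad m\ge\kappa\,\big(p(n,n,4)\,m^\alpha+1\big)$$

for all $n\ge2$. Run the algorithm on $m$ independent examples with $s=n$ and $\delta=1/4$. This is legitimate because exact concepts have length at most $n$. By Theorem B.1, with probability at least $1/2$ its output is consistent and has error at most $1/2$. Hence NP = RP. Length-based algorithms are a special case.

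Now suppose that there is a consistent learner. Run it with $s=n^2$ and $\varepsilon=\delta=1/10$, and let $m(n)$ be its sample size. To apply Theorem 3.1, we need only check that $m(n)\ge m_0$ for large $n$.

Fix a header and $n-1$ points. By (1), $|F|^3/Q\ge n$, so every subset of these points is a sparse concept, of length at most $n^2$. Let the distribution be uniform on the points, and let the target be a uniformly random subset of them. If $m(n)\le(n-1)/2$, then at least half the points are unseen, and their labels are independent fair coins. The learner's expected error is then at least $1/4$. But its expected error is at most $\varepsilon+\delta=1/5$. Hence $m(n)>(n-1)/2$. □

## C. PROOFS FOR SECTION 4

PROOF OF LEMMA 4.1. If the sample has no positive example, output an empty sparse concept. Otherwise, a positive example reveals the header of the target. We consider only hypotheses with this header. They classify every string without this header correctly.

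Let $P$ and $N$ be the sets of points that occur in the sample, with this header, as positive and negative examples respectively. Let $G=(2\ell g^{2L+5})^3$. Let $\mathcal A$ consist of the slabs that meet $N$, together with the first $\min(g,Q)$ slabs. The algorithm tries the following steps in order, and stops at its first output.

1. If $|P|\le s+G$ and $|P|\le|F|^3/Q$, output the sparse concept $P$.

2. For each $a\in\mathcal A$, let $W_a$ be the span of $\{\varphi(u):u\in N\text{ and }u\text{ is not in slab }a\}$. If $C(W_a,a)$ has training error at most $1/g$, output it.

3. If $Q<g$ and $|P|>|F|^3/Q$, apply Lemma 2.2 to $P$. If some listed $w$ satisfies $\psi$ and $F^3\setminus H_w$ is consistent, output this exact concept.

Any output has training error at most $1/g$ and length polynomial in $n$, $s$, and $g$. Step 2 examines at most $m+g$ slabs. Step 3 uses Lemma 2.2 only when $Q<g$, in which case $|F|^3\le G$ by (1). So the running time is polynomial.

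It remains to show that some step produces an output. There are four cases.

*Case 1: The target is sparse.* Then $P$ is a subset of the target, so $|P|\le s$ and $|P|\le|F|^3/Q$. Step 1 succeeds.

*Case 2: The target is $C(W,a)$ with $a\in\mathcal A$.* Every $u\in N$ outside slab $a$ has $\varphi(u)\in W$, so $W_a\subseteq W$. Thus $C(W_a,a)$ contains the target, and hence contains $P$. By construction, it is disjoint from $N$. So it is consistent, and Step 2 succeeds.

*Case 3: Either the target is $C(W,a^*)$ with $a^*\notin\mathcal A$, or it is exact and $Q\ge g$.* In the first alternative, $Q>g$, because otherwise $\mathcal A$ would contain every slab. Also, $N$ does not meet slab $a^*$. In the second alternative, let $W$ be the subspace given by (2).

In both alternatives, $\varphi(u)\in W$ for all $u\in N$, and $\varphi(u)\notin W$ for all $u\in P$. Therefore $W_a\subseteq W$ for every $a\in\mathcal A$, and $C(W_a,a)$ misclassifies only the positive examples in slab $a$. One of the first $g$ slabs contains at most $m/g$ examples, so Step 2 succeeds.

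*Case 4: The target is $F^3\setminus H_w$ and $Q<g$.* Then $|P|\le|F|^3\le G$, so Step 1 succeeds unless $|P|>|F|^3/Q$. In that event, since $P\cap H_w=\emptyset$, the list in Step 3 contains $w$. This assignment passes both tests, so Step 3 succeeds. □

THEOREM 4.2. *For every $L\ge2$, the class $\mathcal R_L$ is learnable.*

PROOF. Let $g=\lceil2/\varepsilon\rceil$ and $\Lambda=\Lambda(n,s,g)$. Apply Lemma 4.1 to a sample of size

$$m=\left\lceil 2\varepsilon^{-2}\big(\Lambda+1+\ln(1/\delta)\big)\right\rceil.$$

The output has length at most $\Lambda$ and training error at most $\varepsilon/2$. By Hoeffding's inequality, a fixed hypothesis with error greater than $\varepsilon$ has training error at most $\varepsilon/2$ with probability at most $\exp(-m\varepsilon^2/2)\le\delta\,2^{-\Lambda-1}$. There are fewer than $2^{\Lambda+1}$ strings of length at most $\Lambda$. So the output has error greater than $\varepsilon$ with probability at most $\delta$. □

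PROOF OF THEOREM 4.3. If NP ≠ RP, then by Theorem 4.2 and Corollary 3.2, the class $\mathcal R_2$ refutes each of (b), (c), and (d).

Suppose that NP = RP, and take any representation class. Whether a given string extends to a consistent member of $R_n$ of length at most $s$ is a question in NP, when $n$ and $s$ are written in unary. Prefix search, with the error of each query suitably reduced, finds such a member in polynomial time with probability at least $1-\delta/2$. This is a length-based Occam algorithm with $\alpha=0$, so (b) and (c) hold.

For (d), run this algorithm on $m=\lceil(s+1+\ln(2/\delta))/\varepsilon\rceil$ examples. The probability that some hypothesis of length at most $s$ and error greater than $\varepsilon$ is consistent is at most $2^{s+1}(1-\varepsilon)^m\le\delta/2$. □

PROOF OF PROPOSITION 4.4. Choose an integer $b\ge1$ such that, for $\delta=1/4$ and all $\varepsilon\le1/8$, the learner uses at most $(ns/\varepsilon)^b$ examples. Let $\beta=1/(4b)$ and $p(n,s)=(9ns)^{4b}$.

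Given $m\ge p(n,s)$ examples, run the learner with $\varepsilon=1/\lceil8m^\beta\rceil$ on an initial segment of the sample. It uses at most $(9ns)^bm^{1/4}\le m^{1/2}$ examples. With probability at least $3/4$, its output has error at most $\varepsilon$.

The unused examples are independent of the output. So, given such an output, Markov's inequality shows that with probability at least $3/4$ it misclassifies at most $4\varepsilon m\le m^{1-\beta}/2$ of them. The used examples contribute at most $m^{1/2}\le m^{1-\beta}/2$ further mistakes. Both required bounds therefore hold with probability at least $9/16$. □

## D. PROOFS FOR SECTION 5

PROOF OF THEOREM 5.1. Divide the variables into $B$ blocks of size $b$. For each set $J$ of $B/2$ blocks, let $T_J$ be the conjunction of all variables outside these blocks. Let $\Phi=\bigvee_JT_J$. The exceptions are the vectors with exactly $j$ zeros, lying in $j$ different blocks. They satisfy $\Phi$ because $j<B/2$.

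A *$J$-vector* has exactly one zero in each block of $J$ and no other zeros. There are $b^{B/2}$ such vectors. Each satisfies $T_J$ and no other term of $\Phi$, and none is an exception.

Take a DNF formula that agrees with $\Phi$ except that it is false on the exceptions. Let $\tau$ be one of its terms, and suppose that $\tau$ is satisfied by a $J$-vector $x$. We make two observations.

First, $\tau$ is satisfied by no $J'$-vector with $J'\ne J$. To see this, let $x'$ be the vector whose ones are exactly the variables that occur positively in $\tau$. Then $x'$ satisfies $\tau$, so it satisfies some term of $\Phi$. Since $x'\le x$, the vector $x$ satisfies the same term, which must therefore be $T_J$. So every variable of $T_J$ occurs positively in $\tau$, and $\tau$ implies $T_J$.

Second, $\tau$ has at least $j+1$ negative literals. Otherwise, choose exactly $j$ zeros of $x$, including all those negated in $\tau$, and change the other zeros to ones. The result is an exception that satisfies $\tau$, which is impossible.

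The negated variables of $\tau$ are zeros of $x$, so they lie in different blocks of $J$. Hence $\tau$ is satisfied by at most $b^{B/2-j-1}$ of the $J$-vectors, and at least $b^{j+1}$ terms are needed to cover them all. By the first observation, different sets $J$ need different terms. This gives at least $t\,b^{j+1}$ terms in total. The stated inequality follows from $e\le B^jb^j$ and $n=Bb$.

Finally, suppose that (3) holds with polynomials of total degree at most $a$, where $a\ge1$. Let $j=2a^2$, $b=2^i$, and $B=2ai$, and let $i$ tend to infinity. Then

$$\frac{b^{2a}}{B+1}\le t\le b^{2a}\quad\text{and}\quad n=O(b^2).$$

It follows that $p_1(n,t)=O(b^j)$ and $e\cdot p_2(n)=O(B^{j+a}b^{j+a})$. But at least $b^{j+2a+1}/(B+1)$ terms are needed. Since $B=O(\log b)$, this contradicts (3) for large $i$. □
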